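\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\PSL}{PSL_2}
\DeclareMathOperator{\PGL}{PGL_2}
\DeclareMathOperator{\SL}{SL_2}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\P{\mathbb P}
\def\F{\mathcal F}
\def\O{\mathcal O}
\def\sl{\mathfrak{sl}_2}

\begin{document}

\title[Asymptotic values and transversely projective foliations]
{Asymptotic values and the structure of\\ transversely projective foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

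\begin{abstract}
We give a short proof of the structure theorem of Loray, Pereira and Touzet for transversely projective foliations and flat meromorphic $\sl$-connections on projective manifolds. The irregular case is settled by counting the asymptotic values of the developing map. If there are two, the connection is virtually abelian. If there are three, separating them modulo a prime shows that the irregular divisor is made of fibers of a fibration, and the monodromy of the general fiber is trivial because it fixes all three.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A codimension one foliation $\F$ on a complex projective manifold $X$, given by a rational $1$-form $\omega\neq0$, is {\bf transversely projective} \cite{Sc} when $\omega$ can be completed to a matrix of rational $1$-forms
\[
A=\begin{pmatrix}\alpha&\beta\\ \omega&-\alpha\end{pmatrix},\qquad dA+A\wedge A=0 .
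\]
We call any traceless matrix satisfying this equation a {\bf connection}. Unless $A=0$, a constant conjugation makes $\omega\ne0$. After blowing up $X$, the poles of $A$ lie in a simple normal crossing divisor $D$. Let $B=(b_{ij})$ be a multivalued solution of $dB+AB=0$ on $U=X-D$, with $\det B=1$. The {\bf developing map} $H=b_{21}/b_{22}$ satisfies $dH=-\omega/b_{22}^2$, so it is a multivalued first integral of $\F$. We write $\Gamma\subset\PSL(\C)$ for its monodromy group.

Loray, Pereira and Touzet \cite{LPT} classified these foliations and connections. Our purpose is to give a simpler proof of their classification.

Put $K=\C(X)$. Two connections are {\bf equivalent} over an algebraic extension $K'$ of $K$ if one is the traceless part $A^G$ of $G^{-1}AG+G^{-1}dG$, where $A$ is the other and $G\in\PGL(K')$. For $K'=K$ this is the projective birational equivalence of \cite{LPT}. We say that $A$ is {\bf virtually abelian} if it is equivalent over $\overline K$ to $N\eta$, with $N\in\sl(\C)$ and $\eta$ a closed $1$-form. It {\bf factors through a curve} if it is equivalent over $K$ to the pull-back of a connection by a rational map from $X$ to a curve.

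\subsection{Representations}
The following theorem on monodromy groups predates \cite{LPT}. It is quoted there, and we quote it too. Part (1) is \cite[Theorem 4.1]{CP}, which builds on \cite{ACM}. Part (2) is due to Corlette and Simpson \cite[Theorems 1 and 2]{CS}; see \cite[\S9]{CS} for polydisk Shimura modular orbifolds. A representation is \emph{quasi-unipotent at infinity} if its eigenvalues on the meridians of the boundary divisor are roots of unity.

\begin{thm}\label{T:known}
Let $U$ be a quasiprojective manifold and $\rho:\pi_1(U)\to\SL(\C)$ a representation whose image is not virtually abelian.
\begin{enumerate}
\item If $\rho$ is not Zariski dense, then its projectivization factors through a morphism from $U$ to an orbicurve.
\item If $\rho$ is Zariski dense and quasi-unipotent at infinity, then either the same holds, or $\rho$ is rigid and its projectivization is the pull-back of a tautological representation by a morphism from $U$ to a polydisk Shimura modular orbifold.
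\end{enumerate}
\end{thm}

One kind of monodromy is missing from this statement. It is covered by the following form of \cite[Theorem A]{LPT}.

\begin{THM}\label{THM:A}
A connection whose monodromy is Zariski dense and not quasi-unipotent at infinity factors through a curve.
\end{THM}

\subsection{Irregular connections}
A connection is \emph{regular} if $B$ has moderate growth at the general point of each component of $D$ \cite[Chapter II]{De}. Irregular connections are not determined by their monodromy, and they take up most of \cite{LPT}. Together with Remark \ref{R:quadratic}, the next statement is Theorem C of that paper.

\begin{THM}\label{THM:B}
An irregular connection is virtually abelian or factors through a curve.
\end{THM}

The original proof puts the connection in analytic normal form along $D$. This uses the Berthier--Touzet classification of transversely projective singularities, elementary transformations and Kawamata coverings. It then studies Stokes matrices along the irregular divisor, and gives separate arguments for trivial, infinite abelian and non virtually abelian monodromy.

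We need none of these steps. We consider instead the set $\Lambda\subset\P^1$ of asymptotic values of $H$ along the irregular divisor $I$. If $\Lambda$ has two elements, $A$ is virtually abelian. If it has three, they lie in distinct orbits of a congruence subgroup of $\Gamma$. Suppose $X$ is a surface. On the corresponding cover, either $I$ is disconnected or its equation has a root of order at least three, and both alternatives yield a fibration. The monodromy of a general fiber fixes $\Lambda$ pointwise, so it is trivial. The size of $\Gamma$ plays no role.

\subsection{Transversely projective foliations}
The main theorem \cite[Theorem D]{LPT} reads as follows. For a tautological representation $\rho$ of a polydisk Shimura modular orbifold $\mathfrak H$, let $\mathcal R_\rho$ be the Riccati foliation on $\mathfrak H\times_\rho\P^1$ with regular singularities and monodromy $\rho$.

\begin{THM}\label{THM:C}
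A codimension one transversely projective foliation $\F$ on a projective manifold $X$ has at least one of the following properties.
\begin{enumerate}
\item Its pull-back by some generically finite Galois morphism $Y\to X$ is defined by a closed rational $1$-form.
\item It is the pull-back of a Riccati foliation on a ruled surface by a dominant rational map.
\item It is the pull-back of some $\mathcal R_\rho$ by a rational map $X\dashrightarrow\mathfrak H\times_\rho\P^1$.
\end{enumerate}
\end{THM}

\subsection{Flat connections}
We deduce Theorem \ref{THM:C} from its counterpart for connections \cite[Theorem E]{LPT}.

\begin{THM}\label{THM:D}
A connection $A$ on $X$ has at least one of the following properties.
\begin{enumerate}
\item It is virtually abelian.
\item It factors through a curve.
\item It is regular, and its projective monodromy is the pull-back of a tautological representation by a morphism $U\to\mathfrak H$. The monodromy is Zariski dense, quasi-unipotent at infinity and rigid.
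\end{enumerate}
\end{THM}

\subsection{Sources and structure of the paper}
Several ideas are taken from \cite{LPT}: looking for a fiber inside $D$ with the criteria of Totaro \cite{To} and Neeman \cite{Ne}, using residual finiteness to multiply boundary components, applying Seidenberg's theorem to $\F$, and choosing local equations of $I$ that agree to high order. The closest precursor of our root extraction is their treatment of trivial monodromy \cite[\S\S6.4 and 7.1]{LPT}. On curves, asymptotic values are classical \cite{Si}, and they are used in \cite{AB} to frame the monodromy. What is new is their separation on a finite cover, and the local analysis by Schwarzian derivatives that makes normal forms for $A$ unnecessary.

Section \ref{S:fib} proves the fibration criteria. Section \ref{S:rep} constructs the finite covers and treats the monodromy of Theorem \ref{THM:A} on a surface. Section \ref{S:descent} contains the algebra needed to pass from surfaces to any dimension. Sections \ref{S:polar} and \ref{S:irr} deal with irregular connections; one local computation is postponed to the appendix. The four theorems are proved in Section \ref{S:structure}. Apart from Theorem \ref{T:known} we quote only textbook results, and we use no statement of \cite{LPT}.

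\section{Existence of fibrations}\label{S:fib}

In this section $X$ is a smooth projective surface and $Z\ne0$ is an effective nef divisor with support $|Z|$. Connected components of $Z$ keep their multiplicities. We call $Z$ {\bf fibral} if there is a morphism $f:X\to C$ onto a curve, with connected fibers, such that each connected component of $Z$ is a rational multiple of a fiber. Recall Zariski's lemma: a divisor of square zero supported in a fiber is a rational multiple of that fiber.

The next proposition and its proof go back to Totaro and Neeman; compare \cite[\S2]{LPT}.

\begin{prop}\label{P:fib}
In each of the following cases, $Z^2=0$ and $X-|Z|$ carries a nonconstant regular function.
\begin{enumerate}
\item[(a)] $Z$ has at least three connected components.
\item[(b)] $Z$ has two connected components and $\O_X(Z)$ is trivial on $|Z|$.
\item[(c)] $Z$ is connected, $Z^2=0$, and on open sets covering $|Z|$ there are meromorphic functions $g_i$ with polar set $|Z|$ whose differences $g_i-g_j$ are holomorphic and vanish on $|Z|$.
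\end{enumerate}
\end{prop}

\begin{proof}
The connected components $Z_0,Z_1,\dots$ are nef. If there are several, the Hodge index theorem shows that they are numerically proportional and of square zero. Consider
\[
r:H^1(X,\O_X)\longrightarrow\bigoplus_E H^1(E,\O_E),
\]
where $E$ runs over the normalized irreducible components of $Z_0$.

Suppose $r$ is not injective. Then the Jacobians of the curves $E$ generate a proper abelian subvariety of $\Alb(X)$. The map from $X$ to the quotient is nonconstant and contracts $Z_0$. As $Z_0^2=0$, its image is a curve by the Hodge index theorem, and $|Z_0|$ is a whole fiber of its Stein factorization. We pull back a function whose only pole is the image of $Z_0$.

Suppose $r$ is injective, so that $\Pic^0(X)\to\prod\Pic^0(E)$ has finite kernel. Put $Z_*=Z_2$ in case (a) and $Z_*=Z_0$ in case (b). For suitable $m,n>0$ the divisor $mZ_1-nZ_*$ lies in this kernel. Some multiple of it is therefore the divisor of a function. In case (c), add to the cover the set $X-|Z|$ with the function $0$. The class of the cocycle $(g_i-g_j)$ is killed by $r$, so it vanishes. Hence some rational function has the same polar parts as the $g_i$ and no other poles.
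\end{proof}

\begin{lemma}\label{L:fibral}
Let $\pi:X'\to X$ be a generically finite morphism of smooth projective surfaces. If $\pi^*Z$ satisfies (a), (b) or (c), then $Z$ is fibral.
\end{lemma}

\begin{proof}
We have $Z^2=0$, so the nef divisor $Z$ is orthogonal to each of its irreducible components. Take a nonconstant regular function on $X'-|\pi^*Z|$. The coefficients of its minimal polynomial over $\C(X)$ are regular on $X-|Z|$, and one of them, $g$, is nonconstant. The polar divisor of $g$ is orthogonal to $Z$. So is a general level curve, which thus misses $Z$. Therefore $g$ is a morphism to $\P^1$ that contracts the components of $Z$. Apply Zariski's lemma to its Stein factorization.
\end{proof}

\section{Factorization of representations}\label{S:rep}

In this section $A$ is a connection with $\omega\ne0$ on a surface $X$.

\subsection{Framings and congruence covers}
Let $Z$ be an effective divisor supported in $D$, let $V$ be a neighborhood of $|Z|$, and let $W\to V-D$ be a covering, possibly disconnected. A {\bf framing} on $W$ assigns a value in $\P^1$ to each pair formed by a point of $W$ and a branch of $H$ at its image. The value must be locally constant, and replacing the branch by its composite with $\gamma\in\Gamma$ must replace the value $a$ by $\gamma(a)$. The values taken on one connected component of $W$ form a single $\Gamma$-orbit.

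\begin{lemma}\label{L:cover}
Suppose a framing takes distinct values $a_1,\dots,a_\nu$, each of them over every neighborhood of $|Z|$. Then there is a generically finite morphism $\pi:X'\to X$ of smooth projective surfaces with the following property. For every neighborhood $V'\subset\pi^{-1}(V)$ of $|\pi^*Z|$, the pull-back of $W$ to $V'-\pi^{-1}(D)$ has at least $\nu$ connected components.
\end{lemma}

\begin{proof}
We use Malcev's reduction argument. Assume all $a_i\neq\infty$, and lift finitely many generators of $\Gamma$ to $\SL(\C)$. Their entries, the $a_i$ and the $(a_i-a_j)^{-1}$ generate a ring of finite type over $\Z$. Its quotient by a maximal ideal is a finite field in which the $a_i$ remain distinct. The matrices reducing to the identity thus give a subgroup $\Gamma'\subset\Gamma$ of finite index under which the $a_i$ have distinct orbits.

Let $X'$ be a smooth compactification, mapping to $X$, of the covering of $U$ defined by $\Gamma'$. There $H$ has monodromy $\Gamma'$. As $\pi$ is proper, $V'$ contains the preimage of a neighborhood of $|Z|$. So the pulled back framing takes every value $a_i$ over $V'$, and it takes at most one of them on each component.
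\end{proof}

\subsection{Eigenvalues of infinite order}
For a fibration $f:X\to C$ with connected fibers, let $\Gamma_f\subset\Gamma$ be the monodromy of $H$ on a general fiber. Since $f|_U$ is a topological fiber bundle over a Zariski open subset of $C$, the subgroup $\Gamma_f$ is normal and does not depend on the general fiber.

\begin{prop}\label{P:regular}
If the monodromy of $A$ is Zariski dense and not quasi-unipotent at infinity, there is a fibration $f:X\to C$ with $\Gamma_f=1$.
\end{prop}

\begin{proof}
Let $\lambda_i^{\pm1}$ be the eigenvalues of the meridian $\gamma_i$ of a component $D_i$ of $D$. Choose a homomorphism $v:\C^*\to\Q$ such that the numbers $z_i=|v(\lambda_i)|$ are integers, not all zero. Put $Z=\sum z_iD_i$.

We claim that $Z$ is nef. Let $z_i>0$, and let $M$ be the normal circle bundle over $D_i$ minus the crossing points of $D$. As $\gamma_i$ is central in $\pi_1(M)$, this group preserves each eigenline of $\gamma_i$. Let $\chi$ be its character on one of them. In $H_1(M,\Z)$ we have Mumford's relation \cite{Mu}
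\[
(D_i^2)\,\gamma_i+\sum_p\gamma_p=0,
\]
where $\gamma_p$ is the meridian of the other component through the crossing point $p$. Applying $v\circ\chi$ gives $z_i|D_i^2|\le\sum_{j\ne i}z_j\,D_i\cdot D_j$. Thus $Z\cdot D_i\geq0$, as claimed.

Meridians commute at a crossing, so their fixed points define a framing on a double covering $W$ near $Z$. Its set of values is $\Gamma$-invariant, hence infinite. Apply Lemma \ref{L:cover} with $\nu=5$, taking for $V'$ a disjoint union of connected neighborhoods of the connected components of $\pi^*Z$. We find that there are at least three such components. By Lemma \ref{L:fibral}, $Z$ is fibral for some $f$. Fibers close to $Z$ lie in $V$, so $\Gamma_f$ preserves a pair of points. Its Zariski closure is then a proper normal subgroup of $\PSL(\C)$, and is trivial.
\end{proof}

\section{Fields of definition of connections}\label{S:descent}

Here $X$ has arbitrary dimension $n$.

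\subsection{Virtually abelian connections}

\begin{lemma}\label{L:abelian}
If $dh+[A,h]=0$ for some nonzero $h\in\sl(\overline K)$, then $A$ is virtually abelian. The same holds if $A^G=A$ for some $G\ne1$ in $\PGL(\overline K)$.
\end{lemma}

\begin{proof}
The determinant of $h$ is constant, so $h$ is conjugate over $\overline K$ to a constant matrix $N$. In the new basis $[A,N]=0$. Hence $A=N\eta$, and $\eta$ is closed by flatness. For the second assertion, take for $h$ the traceless part of a lift of $G$ to $\SL(\overline K)$.
\end{proof}

\subsection{Lowering the dimension}
A connection is \emph{defined over} a subfield $K_1\subset\overline K$ if its entries are sums of forms $g\,dt$ with $g,t\in K_1$. It is \emph{trivial on} an irreducible subvariety $Y\not\subset D$ if its restriction is equivalent to $0$ over $\C(Y)$. This happens exactly when the restriction is regular with trivial projective monodromy, for then $B$ defines a rational map $Y\dashrightarrow\PGL(\C)$.

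\begin{lemma}\label{L:spread}
Suppose that the $d$-dimensional subvarieties on which $A$ is trivial are not all contained in a countable union of proper subvarieties of $X$. Then $A$ is equivalent over $\overline K$ to a connection defined over a field of transcendence degree $n-d$.
\end{lemma}

\begin{proof}
The graphs of the trivializing maps $Y\dashrightarrow\PGL(\C)\subset\P^3$ are parametrized by countably many constructible subsets of the Hilbert scheme of $X\times\P^3$. So some irreducible family of them dominates $X$. Cut its base $T$ by general hyperplanes until $\dim T=n-d$. The total space $X'$ is then generically finite over $X$, and it carries an element $G\in\PGL(\C(X'))$ such that $A^G$ vanishes on the fibers of $X'\to T$.

Thus $A^G=\sum A_j\,dt_j$ for a transcendence basis $(t_j)$ of $\C(T)$. Contracting the flatness equation with a vector field $\xi$ tangent to the fibers gives $\xi A_j=0$. So the entries of the $A_j$ are algebraic over $\C(T)$.
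\end{proof}

\subsection{Removing a finite extension}
The following is a variant of the descent argument of \cite[Lemma 3.6]{CS}, which is also used in \cite{LPT}.

\begin{lemma}\label{L:descent}
Suppose that $A$ is not virtually abelian, and is equivalent over $\overline K$ to a connection defined over a field of transcendence degree one. Then $A$ factors through a curve.
\end{lemma}

\begin{proof}
There are a finite Galois extension $K'/K$, an element $G\in\PGL(K')$ and a nonconstant $t\in K'$ such that $A_1=A^G$ is defined over the algebraic closure $K_1$ of $\C(t)$ in $K'$. For $\sigma\in\Gal(K'/K)$, the element $c_\sigma=G^{-1}\sigma(G)$ carries $A_1$ to $\sigma A_1$.

Suppose $\sigma t\notin K_1$. Through a general point of a model of $K'$ choose a curve on which $\sigma t$ is constant and $t$ is not. On this curve $\sigma A_1$ vanishes. So $A_1$ is equivalent to $0$ over a finite extension of $K_1$, which is excluded. Hence $\sigma K_1=K_1$ for all $\sigma$, and $K_0=K_1\cap K$ is the function field of a curve.

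A lift $c$ of $c_\sigma$ to $\SL(\overline K)$ satisfies $dc=c\,\sigma A_1-A_1c$, which is a multiple of $dt$. Therefore $c_\sigma\in\PGL(K_1)$. By Lemma \ref{L:abelian}, $c_\sigma=1$ when $\sigma$ acts trivially on $K_1$. So $(c_\sigma)$ is a cocycle of $\Gal(K_1/K_0)$ with values in $\PGL(K_1)$. By Tsen's theorem, $c_\sigma=b^{-1}\sigma(b)$ for some $b\in\PGL(K_1)$. Now $Gb^{-1}$ is Galois invariant, and it carries $A$ to a connection defined over $K_0$.
\end{proof}

\section{Polar divisor and asymptotic values}\label{S:polar}

We assume $\omega\ne0$. For a derivation $\xi$ put
\[
P_\xi(e)=\xi\Big(\frac{\xi e}{e}\Big)-\frac12\Big(\frac{\xi e}{e}\Big)^2,
\qquad \{H;\xi\}=P_\xi(\xi H).
\]
If $\xi$ is a meromorphic vector field not tangent to $\F$, then $b_{21}$ and $b_{22}$ solve a second order linear equation in $\xi$ with meromorphic coefficients. So the Schwarzian derivative $\{H;\xi\}$ is single valued and meromorphic across $D$.

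If $\eta$ is a closed form defining $\F$, then $g\mapsto dg/\eta$ is a derivation of the field of first integrals. The Schwarzian $R_\eta$ of $H$ for this derivation is thus a first integral, and the chain rule reads
\begin{equation}\label{E:chain}
\{H;\xi\}=R_\eta\,\eta(\xi)^2+P_\xi(\eta(\xi)).
\end{equation}
When $\xi=z\partial_z$ in some coordinate system, the last term has no pole along $\{z=0\}$, because no quotient $\xi e/e$ has one.

\subsection{The one dimensional case}\label{S:dim1}
Let $Q(x)$ be meromorphic at $0\in\C$ and let $\delta=x\,d/dx$. The solutions of $\{H_0;\delta\}=Q$ are the ratios $H_0=y_1/y_2$ of independent solutions of $\delta^2y+\frac12Qy=0$. By Fuchs's criterion, all $y$ have moderate growth if and only if $Q$ is holomorphic.

Suppose $Q$ has a pole of order $k\geq1$. Let $\psi(x)$ be the sum of the negative powers of $x^{1/2}$ in $\int\sqrt{-2Q}\,dx/x$. Then $\psi^{-2}$ is holomorphic and vanishes to order $k$. The Liouville--Green theorem \cite[Chapter 6]{Ol} provides, on each sector
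\[
n\pi-\tfrac\pi4\le\arg\psi\le(n+1)\pi+\tfrac\pi4\qquad(n\in\Z)
\]
of the universal cover of the punctured disc, two solutions
\[
y_\pm\sim Q^{-1/4}\exp\Big(\pm\frac12\int\sqrt{-2Q}\,\frac{dx}{x}\Big)\qquad(x\to0).
\]
Writing $y_1,y_2$ in this basis gives the only two facts we need.
\begin{enumerate}
\item[(i)] $H_0$ has a limit $a_n\in\P^1$ as $x\to0$ with $\arg\psi\to n\pi$, and $a_n\neq a_{n+1}$.
\item[(ii)] If $\{a_n,a_{n+1}\}=\{0,\infty\}$, then $y_1y_2$ is a constant multiple of $y_+y_-$, so it is bounded on the sector.
\end{enumerate}

\subsection{Smooth points of the foliation}\label{S:smooth}
Let $p$ be a smooth point of $\F$, and complete a submersive first integral $x$ vanishing at $p$ to a coordinate system. Then $\{H;x\partial_x\}$ is a meromorphic first integral $Q(x)$, so $H=H_0(x)$ with $H_0=y_1/y_2$ as above. Up to a constant, the second row of $B$ is $\omega(x\partial_x)^{1/2}(y_1,y_2)$. The first row is obtained from the second by differentiation. So $A$ is irregular near $p$ exactly when $Q$ has a pole, and then only along $\{x=0\}$.

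The {\bf irregular divisor} $I$ is the divisor given near such points by $x^k=0$, where $k\geq0$ is the order of the pole of $Q$. (It is twice the divisor so named in \cite{LPT}.) It is $\F$-invariant and supported in $D$. In any coordinates at $p$ in which $|I|=\{z=0\}$, formula \eqref{E:chain} with $\eta=dx/x$ gives
\begin{equation}\label{E:psi}
\sqrt{-2\{H;z\partial_z\}}=\pm z\partial_z\,\psi(x)+O(1).
\end{equation}
A Laurent series $g$ in $z^{1/2}$ is bounded if $z\partial_zg$ is. Hence the function $\psi=\psi(x)$ is independent of the choice of $x$, up to sign and bounded terms.

Let $\Lambda\subset\P^1$ be the set of all the limits $a_n$, for all branches of $H$ and all smooth points of $\F$ on $I$. These are the {\bf asymptotic values}. The set obtained from one point is locally constant along $I$, so it depends only on the irreducible component through that point.

\begin{prop}\label{P:two}
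If $A$ is irregular and not virtually abelian, then $\#\Lambda\geq3$.
\end{prop}

\begin{proof}
Otherwise, by (i), we can choose $B$ so that $\Lambda=\{0,\infty\}$. As $\Gamma$ preserves $\Lambda$, the solution $h=B\diag(1,-1)B^{-1}$ of $dh+[A,h]=0$ is single valued on $U$ up to sign. Near a smooth point of $\F$, its entry $h_{21}=2b_{21}b_{22}$ is a constant multiple of $\omega(x\partial_x)\,y_1y_2$. The product $y_1y_2$ has moderate growth, by (ii) or by Fuchs's criterion. So $h_{21}^2$ is meromorphic outside a set of codimension two, hence rational. The equations
\[
2h_{11}\,\omega=2h_{21}\,\alpha-dh_{21},\qquad h_{12}\,\omega=dh_{11}+h_{21}\,\beta
\]
now show that $h\in\sl(\overline K)$, and Lemma \ref{L:abelian} gives a contradiction.
\end{proof}

\subsection{Reduced singularities}
Now let $X$ be a surface. By Seidenberg's theorem \cite[Chapter 1]{Br}, we can blow up points until all singularities of $\F$ are reduced. This keeps $D$ a simple normal crossing divisor and can only enlarge $\Lambda$.

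\begin{prop}\label{P:local}
Suppose $\F$ has reduced singularities. Each $p\in|I|$ has a neighborhood $\Delta$ on which $I$ has a holomorphic equation $u$ with the following properties.
\begin{enumerate}
\item Near each smooth point of $\F$ on $I$ we have $u^{-1/2}=\pm\psi+O(1)$.
\item Fix a branch of $H$ and a value of $\arg u$ at a point of $\Delta-D$. Continue both along a path in $\Delta-D$ that tends to a smooth point of $\F$ on $|I|\cap\Delta$, with $\arg u\to0$. Then the limit of $H$, which exists by (1) and (i), does not depend on the path.
\end{enumerate}
\end{prop}

If $\F$ is smooth at $p$, then $H=H_0(x)$ and we take $u=\psi(x)^{-2}$. Singular points are treated in Appendix \ref{S:app}. This proposition stands in for the theory of good formal structures \cite{Sa,Ke,Mo}, which we do not use.

\section{Irregular divisor}\label{S:irr}

In this section $X$ is a surface, $\F$ has reduced singularities and $I\ne0$.

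\subsection{The framing by asymptotic values}
Cover $|I|$ by finitely many pairs $(\Delta_i,u_i)$ as in Proposition \ref{P:local}. By property (1), the meromorphic function $(u_i/u_j-1)^2/u_i$ has no pole along $I$. It is therefore holomorphic, that is,
\begin{equation}\label{E:ratio}
u_i/u_j=1+O(|u_i|^{1/2}).
\end{equation}
In particular $\O_X(I)$ is trivial on $|I|$, so $I$ is nef and $I^2=0$.

Glue the $u_i$ by a partition of unity into a function $u$ on a neighborhood $V$ of $|I|$. Each $u/u_i$ is continuous and equal to $1$ on $|I|$. After shrinking the open sets, $|u/u_i-1|<1/2$. Let $W\to V-D$ be the infinite cyclic covering
\[
W=\{(q,\theta)\in(V-D)\times\mathbb R\ :\ u(q)=|u(q)|e^{i\theta}\}.
\]
A point of $W$ over $\Delta_i$ determines a value of $\arg u_i$, the one nearest to $\theta$. So the limit in property (2) defines a framing over $\Delta_i$. Near a point of $|I|\cap\Delta_i\cap\Delta_j$ the two framings agree, since a single path in $\Delta_i\cap\Delta_j$ computes both. Shrinking $V$, we obtain a framing on $W$. It takes each value in $\Lambda$ over every neighborhood of $|I|$.

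\subsection{Three asymptotic values}

\begin{prop}\label{P:three}
If $\#\Lambda\geq3$, then $I$ is fibral and $A$ is trivial on the general fiber.
\end{prop}

\begin{proof}
Apply Lemma \ref{L:cover} with $\nu=3$. Put $I'=\pi^*I$ and $D'=\pi^{-1}(D)$, and keep the names $u,u_i$ for the pulled back functions. If $I'$ is disconnected, it satisfies (a) or (b) of Proposition \ref{P:fib}.

If $I'$ is connected, let $V'$ be a small connected neighborhood of it. The winding numbers of $u$ along loops in $V'-D'$ form a subgroup $m\Z$ with $m\geq1$, since $u$ vanishes on $I'$. The pull-back of $W$ then has exactly $m$ components, so $m\geq3$. Moreover $u$ has a continuous $m$-th root on $V'-D'$. Using the principal branch in the second factor, put
\[
g_i=u^{-1/m}\,(u/u_i)^{1/m}.
\]
Then $g_i^m=1/u_i$, so $g_i$ is meromorphic with polar set $|I'|$. By \eqref{E:ratio},
\[
g_i-g_j=O\big(|u_i|^{\frac12-\frac1m}\big),
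\]
which tends to zero on $|I'|$ because $m\geq3$. Thus $I'$ satisfies (c). In all cases, Lemma \ref{L:fibral} shows that $I$ is fibral for some $f:X\to C$.

Let $Z$ be a connected component of $I$ and $t$ a local parameter at $f(Z)$. For suitable positive integers $M,N$, the function $u^M/(t\circ f)^N$ is continuous and nowhere zero near $Z$. Its restriction to $|Z|$ is holomorphic, hence constant. So it has a continuous logarithm near $Z$. Consequently, on any fiber $F$ close to $Z$, the function $u$ has winding number zero along every loop, and loops in $F-D$ lift to loops in $W$.

It follows that $\Gamma_f$ fixes every value of the framing over a general fiber close to $I$. So it fixes $\Lambda$ pointwise, and $\Gamma_f=1$. Finally, a general fiber meets $D$ only at general points of components not in $I$. Hence $A$ is regular on it, and therefore trivial.
\end{proof}

\begin{remark}
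The Airy equation $y''=xy$ is the borderline case. It has trivial monodromy and three asymptotic values. Up to constants $u=x^{-3}$, and the proof recovers the function $x$. With two asymptotic values $I$ need not be fibral, as the first example of \cite[\S9]{LPT} shows.
\end{remark}

\section{Structure}\label{S:structure}

\subsection{Proof of Theorems \ref{THM:A} and \ref{THM:B}}
We must show that $A$ factors through a curve under the following assumption.
\begin{enumerate}
\item[$(\star)$] $A$ is not virtually abelian, and either it is irregular, or its monodromy is Zariski dense and not quasi-unipotent at infinity.
\end{enumerate}
By Lemma \ref{L:descent}, it suffices to show that $A$ is equivalent over $\overline K$ to a connection defined over a field of transcendence degree one. We use induction on $n=\dim X$, the case $n=1$ being clear.

Let $S\subset X$ be an intersection of $n-2$ general hyperplane sections. It meets every component of $D$ transversely, $\omega|_S\ne0$, and $\pi_1(S\cap U)\to\pi_1(U)$ is onto by the Lefschetz theorem. If $A$ is regular, Proposition \ref{P:regular} applies to $S$. If $A$ is irregular, it has three asymptotic values by Proposition \ref{P:two}. By \S\ref{S:smooth} they are also asymptotic values of $H|_S$, so Proposition \ref{P:three} applies to a blow-up of $S$. In both cases a general point of $S$ lies on a curve on which $A$ is trivial.

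As $S$ varies, these curves are not contained in countably many proper subvarieties. By Lemma \ref{L:spread}, $A$ is equivalent over $\overline K$ to the pull-back of a connection $A_1$ on a manifold of dimension $n-1$. Consider the four properties of being virtually abelian, regular, quasi-unipotent at infinity, and not Zariski dense. Each is preserved by pull-back and can be tested on a finite cover, so each passes from $A_1$ to $A$. Hence $A_1$ satisfies $(\star)$, and the induction hypothesis applies to it. \qed

\begin{remark}\label{R:quadratic}
In the first alternative of Theorem \ref{THM:B}, an extension of degree at most two suffices. Indeed, irregularity forces $A$ to be equivalent over $\overline K$ to $\diag(\eta,-\eta)$ with $\exp\int\eta$ transcendental. Then $dh+[A,h]=0$ has exactly two solutions in $\sl(\overline K)$ with $\det h=-1$. They are defined over an extension of degree at most two, and their eigenlines diagonalize $A$.
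\end{remark}

\subsection{Proof of Theorem \ref{THM:D}}
Suppose that neither (1) nor (2) holds. By Theorem \ref{THM:B}, $A$ is regular. If $\Gamma$ were virtually abelian, a subgroup of finite index would fix a nonzero element of $\sl(\C)$. This would give a solution of $dh+[A,h]=0$ with finitely many branches and moderate growth. Such a solution is algebraic, contrary to Lemma \ref{L:abelian}.

If the projective monodromy factored through an orbicurve, $A$ would be trivial on the components of the general fiber. Lemma \ref{L:spread} with $d=n-1$ and Lemma \ref{L:descent} would then give (2). So the monodromy is Zariski dense by Theorem \ref{T:known}(1), and quasi-unipotent at infinity by Theorem \ref{THM:A}. Theorem \ref{T:known}(2) gives (3). \qed

\subsection{Proof of Theorem \ref{THM:C}}
The connection $A$ defines the Riccati foliation
\[
dz+\omega-2\alpha z-\beta z^2=0
\]
on $X\times\P^1$, and $\F$ is its pull-back by the non-invariant section $z=0$. Replacing $A$ by an equivalent connection replaces this section by another non-invariant rational section. We go through the cases of Theorem \ref{THM:D}.

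If $A$ is virtually abelian, then on a model $Y$ of a finite Galois extension of $K$ the Riccati foliation is defined by a closed form $dz/z+\eta$ or $dz+\eta$. Pulling this form back by the section gives (1).

If $A$ factors through a curve $C$, the section gives a rational map $X\dashrightarrow C\times\P^1$ which pulls a Riccati foliation back to $\F$. If the map is dominant, we have (2). If not, $\F$ has a rational first integral and (1) holds with $Y=X$.

In the last case, the flat $\P^1$-bundle of $A$ over $U$ has the same monodromy as the pull-back of $\mathfrak H\times_\rho\P^1$. Both are regular, so the flat isomorphism between them is algebraic, by \cite[Chapter II, Th\'eor\`eme 5.9]{De} applied to the adjoint connections. Composing it with the section gives (3). \qed

\appendix

\section{Singular points on the irregular divisor}\label{S:app}

We prove Proposition \ref{P:local} at a reduced singular point $p\in|I|$ of $\F$.

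\subsection{Formal first integrals}
By the Poincar\'e--Dulac formal classification \cite[Chapter I]{IY}, in suitable formal coordinates $(s,t)$ the foliation is defined by a closed form
\[
\eta=\lambda\frac{ds}{s}+\mu\frac{dt}{t}+\varepsilon\,d(s^{-a}t^{-b}).
\]
Here either $\varepsilon=0$, $\lambda\mu\ne0$ and $\lambda/\mu\notin\Q_{<0}$, or $\varepsilon=1$ and $a\geq1$, $b\geq0$ are integers with $a\mu\ne b\lambda$. The two axes are the only formal invariant curves. They converge, except possibly $\{t=0\}$ in the saddle-node case $\varepsilon=1$, $b=0$.

A nonzero formal meromorphic first integral $R$ has invariant zeros and poles, so it is $s^it^j$ times a unit. If $\varepsilon=0$, the equation $dR\wedge\eta=0$ is solved monomial by monomial. We find that $R$ is constant, or is a Laurent series in a monomial $f$ with two positive exponents and $\eta$ is a constant multiple of $df/f$. If $\varepsilon=1$, then $R$ is constant. Otherwise, after subtracting a constant, $(i,j)\ne(0,0)$. Write $(dR/R)\wedge\eta=0$ in the basis $ds\wedge dt/st$. The coefficients of $s^{-a}t^{-b}$ and of $1$ give $ib=ja$ and $i\mu=j\lambda$, which contradicts $a\mu\ne b\lambda$.

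\subsection{The equation $u$}
The formal meromorphic functions at $p$, and the field generated by a branch of $H$ and its derivatives, are two differential extensions of the field of meromorphic functions on a small bidisc. Embed them in a common differential field. Formula \eqref{E:chain} holds there, and it shows that the first integral $R_\eta$ is a formal meromorphic function.

A branch of $I$ at $p$ is one of the axes. By \eqref{E:chain} along this branch, $R_\eta\ne0$, and if $\varepsilon=0$ then $R_\eta$ has a pole as a series in $f$. In both cases we can write
\[
\sqrt{-2R_\eta}\;\eta=d\hat\varphi+\vartheta,\qquad
\hat\varphi=s^{-k/2}t^{-l/2}\cdot(\text{unit of }\C[[s,t]]).
\]
Here $k\geq1$ and $l\geq0$ are integers, $l=0$ exactly in the saddle-node case, and $\vartheta$ is a combination of $ds/s$ and $dt/t$ with coefficients in $\C[[s^{1/2},t^{1/2}]]$.

Choose convergent coordinates $(z,w)$ such that $z/s$ is a unit, and also $w/t$ if $l>0$. Expanding in powers of $z^{1/2}$, formula \eqref{E:chain} gives
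\begin{equation}\label{E:formal}
\sqrt{-2\{H;z\partial_z\}}=\pm z\partial_z\hat\varphi+(\text{terms with no pole along }z=0).
\end{equation}
The same holds for $w$ if $l>0$. If $l=0$, then \eqref{E:chain} shows that $\{t=0\}$ is not a branch of $I$. Hence $I$ is the divisor of $z^kw^l$ near $p$.

The function $\{H;z\partial_z\}$ is convergent. By \eqref{E:formal}, so are the coefficients of the finitely many negative powers of $z$ in $\hat\varphi$, and likewise for $w$. Therefore the sum $\varphi$ of all monomials of $\hat\varphi$ with a negative exponent in $z$ or $w$ converges. The function $u=\varphi^{-2}$ is a holomorphic equation of $I$. Formula \eqref{E:formal} remains true with $\varphi$ in place of $\hat\varphi$, and comparing it with \eqref{E:psi} proves (1).

\subsection{Independence of the path}
Change coordinates so that $u=z^kw^l$ and $D\subset\{zw=0\}$, and let $\Delta$ be a small bidisc. Consider the paths of (2) that end on $\{z=0\}$. The condition $\arg u\to0$ fixes the final value of $\arg z$ in terms of that of $l\arg w$. So the limit of $H$ depends only on the final value of $\log w$. By (1) and \S\ref{S:smooth} it is a locally constant function of this value, which ranges over a half-plane. Hence it is constant. This finishes the proof if $l=0$.

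If $l>0$, the same holds on $\{w=0\}$, and it remains to compare the two limits. We do so by following the leaves around the corner. The singularity is not a saddle-node, so $\F$ is generated by a holomorphic vector field $v$ tangent to both axes with $v(w)=-w$. Both $v(\hat\varphi)=-\vartheta(v)$ and $v(\hat\varphi-\varphi)$ are power series in $z^{1/2},w^{1/2}$. So the convergent series $v(\varphi)$ is bounded on some bidisc $|z|,|w|<2r$ in $\Delta$.

Start at $(z_0,r)$, where $z_0\to0$ with $\arg u=0$, and follow $v$ for real time
\[
0\le\tau\le T=\frac kl\log\frac r{|z_0|}.
\]
While the trajectory remains in the bidisc, $\varphi$ changes by $O(T)$. This is negligible compared with its initial size $|z_0|^{-k/2}r^{-l/2}$. So $u$ changes by a factor $1+o(1)$, and
\[
w=re^{-\tau},\qquad z=z_0e^{l\tau/k}(1+o(1)).
\]
Thus the trajectory does remain in the bidisc. As $z_0\to0$, its endpoint tends to a point of $\{w=0,\ |z|=r\}$, with $\arg u\to0$. Since $H$ is constant along trajectories, the two limits coincide. \qed

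\end{document}
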